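# The critical norm of stable solitons in the discrete nonpolynomial Schrödinger equation with dipole-dipole interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest norm $P_c$ of a stable unstaggered soliton is studied analytically in the discrete nonpolynomial Schrödinger equation with contact attraction, lattice coupling $C$, and dipole-dipole (DD) strength $\Gamma$. For all $C>0$ and $\Gamma\ge0$, it is proved that $P_c$ equals $\max\{1,\sqrt{C/(1+\Gamma)}\}$ up to explicit numerical factors. Exact asymptotic values are obtained in both the quasi-continual and the strongly discrete regime. In the former, DD attraction lowers $P_c$. In the latter, it raises $P_c$ from $1$ to $31/15$, with a downward jump at $\Gamma\approx23.93$. The limit $31/15$ for $\Gamma\to\infty$ is common to all $C$, and the leading correction to it is found. The upper bounds cover solitons of every shape, and the lower bounds are realized by nonlinearly stable states.

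## I. Introduction

A Bose-Einstein condensate in a deep optical lattice is usually modeled by the cubic discrete nonlinear Schrödinger equation [1], whose solutions never collapse. Transverse collapse is retained by the nonpolynomial Schrödinger equation, for which the critical norm of a soliton is known exactly [2]. The discrete version of that equation (DNPSE) was introduced in Ref. [3], and its collapse threshold has been computed numerically [3,4].

Gligorić, Maluckov, Hadžievski, and Malomed [5] added the DD interaction to the DNPSE. From numerical stability diagrams at $C=0.2$ and $C=0.8$, they concluded that DD attraction stabilizes solitons and counteracts collapse. They later reached a similar conclusion, also numerically, for a continual model [6]. Exchange of stability between on-site and inter-site solitons has been studied in cubic dipolar lattices [7,8]. Rigorous results exist for ground states of lattices with power nonlinearities, including long-range dispersion [9], and near the anticontinuum limit [10]. We know of no analytical determination of the critical norm in the dipolar DNPSE.

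This work establishes when DD attraction increases the norm that a stable soliton can hold, and by how much. Measured in this way, the conclusion of Ref. [5] is correct for weak coupling, where the gain saturates at a factor $31/15$. It is reversed for strong coupling.

Section II defines the model and the critical norm. Section III states the theorem and proves it, treating general parameters, the quasi-continual model, the strongly discrete model, and dominant DD attraction in turn. Section IV summarizes the results.

## II. The model

For attractive contact interaction, the equation of Ref. [5] reads

$$
i\dot F_n=-C\Delta F_n+\frac{1-\frac32\rho_n}{\sqrt{1-\rho_n}}F_n-\Gamma(K\rho)_nF_n,\qquad n\in\mathbb Z. \tag{1}
$$

Here $C>0$, $\rho_n=|F_n|^2<1$, $\Delta F_n=F_{n+1}+F_{n-1}-2F_n$, and $(K\rho)_n=\sum_mK_{n-m}\rho_m$, with $K_0=0$ and $K_d=|d|^{-3}$ otherwise. Positive $\Gamma$ means DD attraction. We set

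$$
\zeta=\zeta(3)\approx1.202,\qquad \beta=\zeta\Gamma,\qquad \sigma=\frac1{1+\Gamma},\qquad \kappa=\frac{C}{1+\Gamma}.
$$

Throughout, $\Gamma\ge-0.4$, so that $1+2\beta>0.03$. This includes every attraction and moderate repulsion.

Let $\psi(\rho)=1-\sqrt{1-\rho}$, $g=(\rho\psi)'$, and $w=g'$. With $s=\sqrt{1-\rho}$,

$$
g=\frac{(1-s)(1+3s)}{2s},\qquad w=\frac{1+3s^2}{4s^3}=1+\tfrac34\rho+\tfrac34\rho^2+\cdots. \tag{2}
$$

All Taylor coefficients of $w$ are positive. Hence $w$ is increasing and strictly convex, and $\rho\le g\le\rho w$.

Equation (1) conserves the norm $P=\sum\rho_n$ and the energy $E=CT-N$, where

$$
T=\sum|F_{n+1}-F_n|^2,\qquad N=\sum\rho_n\psi(\rho_n)+\tfrac12\Gamma\langle\rho,K\rho\rangle .
$$

*Collapse* means that $\max\rho_n$ reaches $1$ in finite time. It is impossible for $P<1$, but it occurs for some data at every $P>1$, whatever $\Gamma$ is. To see this, put $F_0=\sqrt{1-s^2}\,e^{i\theta}$ and $dt=s\,d\tau$. The system is then smooth across $s=0$, with $ds/d\tau=C\,\mathrm{Im}[F_0^*(F_1+F_{-1})]$. Integrating backward from a point with $s=0$ and $ds/d\tau<0$ gives a collapsing solution. The question is therefore how large a soliton can be while remaining protected from collapse.

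By a *soliton* we mean a solution $F_n=u_ne^{-i\mu t}$ with $u\in\ell^2$ and $0<u_n<1$. Neither symmetry nor a single hump is assumed. With $\lambda=1-\mu$, it satisfies

$$
L_-u\equiv(-C\Delta+\lambda-V)u=0,\qquad V_n=g(\rho_n)+\Gamma(K\rho)_n. \tag{3}
$$

Its peak density is denoted by $a=\max\rho_n$. It is *stable* if the linearization of Eq. (1) about it has no eigenvalue with positive real part. The *critical norm* is

$$
P_c(C,\Gamma)=\sup\{P:\text{ a stable soliton of norm }P\text{ exists}\}.
$$

A set of solitons, closed under translations and phase rotations, is *orbitally stable* if solutions starting sufficiently close to it in $\ell^2$ never collapse and stay as close to it as prescribed. Below, $c$ denotes positive constants, and we pass to subsequences without comment.

## III. Results and discussion

Define

$$
\Phi(\beta)=\sqrt{8(1+2\beta)}\int_0^1\frac{(1-\xi^2)\,d\xi}{1+2\beta(1-\xi^2)}. \tag{4}
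$$

For $\beta>0$ this equals $\beta^{-1}\sqrt{2+4\beta}-\beta^{-3/2}\operatorname{arsinh}\sqrt{2\beta}$.

Let $s_2\approx0.2296$ be the unique positive root of $45s^3+13s^2-s-1$, and put

$$
\Gamma_1=w(\tfrac12)=\tfrac54\sqrt2,\qquad \Gamma_2=w(1-s_2^2)\approx23.93 .
$$

Define

$$
p(\Gamma)=\begin{cases}1,&\Gamma\le\Gamma_1,\\ 2w^{-1}(\Gamma),&\Gamma_1<\Gamma<\Gamma_2,\\ 2x+y,&\Gamma_2<\Gamma<\infty,\\ 31/15,&\Gamma=\infty.\end{cases} \tag{5}
$$

In the third line, $(x,y)$ is the unique solution with $0<x<4/7$ and $0<y<1$ of

$$
\tfrac{15}8\Gamma x-g(x)=\Gamma y-g(y),\qquad w(x)+2w(y)=\tfrac{31}8\Gamma. \tag{6}
$$

**Theorem.**

(a) *For all $C>0$ and $\Gamma\ge0$,*

$$
\max\{1,\tfrac34\sqrt\kappa\}\le P_c\le\max\{8,9\sqrt\kappa\}.
$$

(b) *As $\kappa\to\infty$, $P_c=\sqrt C\,\Phi(\beta)[1+o(1)]$ uniformly in $\Gamma$. The function $\Phi$ is strictly decreasing.*

(c) *If $\kappa\to0$ and $\Gamma\to\Gamma_0\in[-0.4,\infty]$, with $\Gamma_0\ne\Gamma_2$, then $P_c\to p(\Gamma_0)$. The function $p$ jumps downward at $\Gamma_2$, and $p(\Gamma)<31/15$ for finite $\Gamma$.*

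(d) *For every fixed $C>0$, as $\Gamma\to\infty$,*

$$
P_c=\frac{31}{15}\left[1-3\left(\frac4{31\Gamma}\right)^{2/3}\right]+O(\Gamma^{-1}). \tag{7}
$$

*In every case, the lower bound is provided by solitons that belong to orbitally stable sets.*

### A. General parameters

The first lemma is the classical Vakhitov-Kolokolov argument [11], written in a convenient form. We abbreviate $w_n=w(\rho_n)$.

**Lemma 1.** *Every soliton has $L_-\ge0$ and $\lambda\ge0$. It is stable if and only if*

$$
Q[f]\equiv\frac C2\sum u_nu_{n+1}|f_{n+1}-f_n|^2-\langle\rho f,(w+\Gamma K)\rho f\rangle\ge0 \tag{8}
$$

*for all $f$ with $uf\in\ell^2$ and $\sum\rho_nf_n=0$.*

*Proof.* Equation (3) gives

$$
\langle uf,L_-uf\rangle=C\sum u_nu_{n+1}|f_{n+1}-f_n|^2 .
$$

Thus $L_-\ge0$, with kernel spanned by $u$. Since $V_n\to0$, also $\lambda\ge0$.

Put $L_+=L_--2u(w+\Gamma K)u$, so that $2Q[f]=\langle uf,L_+uf\rangle$. A number $\nu\ne0$ is an eigenvalue of the linearization exactly when $-\nu^2$ is an eigenvalue of $L_-L_+$, or equivalently of $L_-^{1/2}L_+L_-^{1/2}$. The latter is a self-adjoint compact perturbation of $L_-^2\ge0$. The range of $L_-^{1/2}$ is dense in $u^\perp$, so a negative eigenvalue exists exactly when $L_+$ has a negative direction in $u^\perp$. ∎

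The next estimate applies to all stable solitons at once. Its proof wraps the soliton's mass once around a circle, in the spirit of Hersch's balanced test functions [12].

**Lemma 2.** *A stable soliton with $P\ge8a$ satisfies*

$$
P^2\le c_1\kappa a,\qquad \sigma\sum w_n\rho_n^2\le c_1\kappa/P, \tag{9}
$$

*where $c_1$ is an absolute constant. For $\Gamma\ge0$ one may take $c_1=8\pi^2$.*

*Proof.* Write $A=\sum\rho_n^2$, $X=\sum w_n\rho_n^2\ge A$, and $B_d=\sum\rho_n\rho_{n+d}\le A$. Divide $(0,P)$ into consecutive intervals $I_n$ of lengths $\rho_n$, and let $f_n$ be the mean of $e^{2\pi i\xi/P}$ over $\xi\in I_n$. Then

$$
\sum\rho_nf_n=0,\qquad |f_n|\le1,\qquad |f_{n+1}-f_n|\le\pi(\rho_n+\rho_{n+1})/P .
$$

Since $u_nu_{n+1}(\rho_n+\rho_{n+1})^2\le2(\rho_n^3+\rho_{n+1}^3)$, Lemma 1 gives, for any stable soliton,

$$
\langle\rho f,(w+\Gamma K)\rho f\rangle\le\frac{2\pi^2C}{P^2}\sum\rho_n^3\le\frac{2\pi^2CaA}{P^2}. \tag{10}
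$$

The quantity $\mathrm{Re}\,f_n^*f_m$ is the mean of $\cos[2\pi(\xi-\xi')/P]$ over $I_n\times I_m$. The mean of $(\xi-\xi')^2$ is at most $a^2/6$ for $m=n$, and at most $7a^2/6$ for $m=n+1$. Using $\cos\theta\ge1-\theta^2/2$ and $P\ge8a$, we obtain

$$
|f_n|^2\ge0.94,\qquad \mathrm{Re}\,f_n^*f_{n+1}\ge0.64 .
$$

Let $\Gamma\ge0$. Since $2\sum_{d\ge2}d^{-3}<0.41$, the left side of Eq. (10) is at least

$$
0.94X+1.28\,\Gamma B_1-0.41\,\Gamma A. \tag{11}
$$

To bound $B_1$, apply $L_-\ge0$ to the shifted profile $(u_{n+1})$ and subtract $\langle u,L_-u\rangle=0$. This gives $\sum V_n\rho_{n+1}\le\sum V_n\rho_n$, and hence

$$
\Gamma\Big[A-\tfrac{15}8B_1+\sum_{d\ge2}(K_{d+1}+K_{d-1}-2K_d)B_d\Big]\le\sum\rho_ng(\rho_n)\le X .
$$

The sum over $d$ is nonnegative by convexity of $d^{-3}$. Thus $\Gamma B_1\ge\frac8{15}(\Gamma A-X)$, and expression (11) is at least $(X+\Gamma A)/4$. Now Eq. (9) follows from Eq. (10), using $X\ge A$ and $aA\le P$.

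For $\Gamma<0$, the bounds $\|K\|\le2\zeta$ and $w\ge1$ show that the left side of Eq. (10) is at least $0.94(1+2\beta)X$. This again gives Eq. (9). ∎

Lower bounds come from constrained minimization [9,13], after the singularity is removed. Fix $\bar a\in(0,1)$, and replace $\psi$ on $\rho>\bar a$ by its tangent at $\bar a$. Call the resulting energy $\bar E=CT-\bar N$.

**Lemma 3.** *At every norm $P>0$, $\bar E$ has minimizers. Each is positive up to a constant phase, and satisfies*

$$
a\le[\psi'(\bar a)+|\beta|]\,P^2/C. \tag{12}
$$

*If all minimizers have $a<\bar a$, they are stable solitons of Eq. (1) and form an orbitally stable set.*

*Proof.* We have $cA\le\bar N\le[\psi'(\bar a)+|\beta|]A$, so the infimum $e(P)$ is finite. It is negative, because a smooth profile of large width $R$ has $T=O(R^{-2})$ and $A\sim R^{-1}$.

Convexity of the modified $\psi$ gives $\bar N(\theta\rho)\ge\theta^2\bar N(\rho)$ for $\theta\ge1$. Hence $e(\theta P)\le\theta^2e(P)$, which implies

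$$
e(P)<e(P_1)+e(P-P_1),\qquad 0<P_1<P .
$$

Along a minimizing sequence, $a$ is bounded below because $A\le aP$ and $e(P)<0$. After translations, the sequence therefore has a weak limit of norm $P_1>0$. The Brezis-Lieb splitting [13] of the norm and energy gives $e(P)\ge e(P_1)+e(P-P_1)$. Thus $P_1=P$, and convergence is strong.

If $F$ is a minimizer, so is $|F|$. By the stationary equation, $|F|$ has no zeros, and equality of the two kinetic energies forces a constant phase. Combining $CT<\bar N$ with

$$
2a\le\sum|\rho_{n+1}-\rho_n|\le2\sqrt{PT}
$$

gives Eq. (12).

The minimizers form a compact set modulo translations. If they all have $a<\bar a$, then $E=\bar E$ in a uniform neighborhood of this set, and the second variation gives Eq. (8). Finally, suppose solutions starting ever closer to the set reached a fixed small distance from it. By conservation of $P$ and $E$, their normalized states at those times would form a minimizing sequence, contradicting the compactness just proved. ∎

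*Proof of (a).* The upper bound follows from Lemma 2, since $8\pi^2<81$. For $P<1$, apply Lemma 3 with $\bar a\in(P,1)$. For $P\le\frac34\sqrt\kappa$, take $\bar a=\frac34$, so that $\psi'(\bar a)=1$. Then Eq. (12) gives $a\le9\zeta/16<\frac34$. ∎

### B. The quasi-continual model ($\kappa\to\infty$)

Put $h=\kappa^{-1/2}$, $\Lambda=\sigma\lambda$, and $W=\sigma V=\sigma g(\rho)+(1-\sigma)K\rho$. Equation (3) becomes

$$
-h^{-2}\Delta u+\Lambda u=Wu. \tag{13}
$$

It suffices to consider sequences with $h\to0$ and $\sigma\to\sigma_0\ge0$.

#### 1. The limiting solitons

For $\sigma_0>0$, let $\phi(\rho)=\psi(\rho)+\beta\rho$, with the limiting value of $\beta$. This function is increasing. In the variable $z=hn$, the limiting equation is

$$
-U''+\Lambda U=\sigma_0[g(U^2)+2\beta U^2]U. \tag{14}
$$

A decaying solution with peak density $a$ obeys $U'^2=\sigma_0U^2[\lambda-\phi(U^2)]$, where $\lambda=\phi(a)>0$. Its norm is $\sigma_0^{-1/2}M$, with

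$$
M=\int_0^a\frac{d\rho}{\sqrt{\psi(a)-\psi(\rho)+\beta(a-\rho)}}=\int_0^\lambda\frac{r'(v)\,dv}{\sqrt{\lambda-v}},\qquad r=\phi^{-1}. \tag{15}
$$

Set $b=1+2\beta$. Solving the quadratic equation for $r$ gives $r'(0)=2/b$ and $r''(v)=-2(b^2-4\beta v)^{-3/2}$. Consequently,

$$
\sqrt\lambda\,\frac{dM}{d\lambda}=r'(0)+\int_0^\lambda\frac{r''(v)\,dv}{\sqrt{1-v/\lambda}}=\frac{2(b-2\lambda)}{b^2-4\beta\lambda}. \tag{16}
$$

Thus $M$ is largest at $\lambda_*=b/2$, which corresponds to a peak density $a_*<1$. Integrating Eq. (16) with $\lambda=\lambda_*\xi^2$ shows that the maximum is $\Phi(\beta)$. The first integral in Eq. (15) decreases strictly with $\beta$ at every fixed $a$, so $\Phi$ decreases strictly.

For $\sigma_0=0$, the right side of Eq. (14) is replaced by $2\zeta U^3$, and the norm is $2\sqrt{a/\zeta}$, with $a\le1$.

In both cases the largest norm is $\Theta(\sigma_0)$, where $\Theta(\sigma)=\sigma^{-1/2}\Phi(\beta)$, extended continuously by $\Theta(0)=2/\sqrt\zeta$. We must prove that $hP_c\to\Theta(\sigma_0)$.

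#### 2. The upper bound

Take stable solitons with $hP\ge c$. Lemma 2 shows that $hP$ and $\sigma h\sum w_n\rho_n^2$ are bounded above, and that $a$ is bounded below.

For every $\epsilon>0$, Eq. (2) gives $g\le\epsilon w\rho^2+c_\epsilon\rho$. Hence $h\sum|W_n|$ is bounded, and $\sigma h\sum g(\rho_n)\to0$ if $\sigma_0=0$. Also $\Lambda$ is bounded, because $0\le\Lambda P\le\sum W_n\rho_n$.

The slopes $d_n=(u_{n+1}-u_n)/h$ satisfy $d_n-d_{n-1}\ge-h|W_n|$. Summing this from each end of the lattice gives $|d_n|\le c$.

Place the peak at $n=0$. The linear interpolants converge locally uniformly to a nonzero Lipschitz function $U\in L^2$, with $0\le U\le1$. Moreover, $(K\rho)_n=2\zeta\rho_n+O(h)$.

If $\sigma_0>0$, Fatou's lemma gives $\int w(U^2)U^4dz<\infty$. This excludes $U(z_0)=1$, since near such a point the integrand would exceed $c|z-z_0|^{-3/2}$. We may therefore pass to the limit in Eq. (13), in the sense of distributions, for either case of $\sigma_0$. It follows that $U$ is one of the solitons above and that $\lim\Lambda>0$.

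It remains to exclude loss of norm at infinity. Let $\chi$ equal $1$ on $[-R,R]$ and fall linearly to zero at $|z|=R+1$. For $f_n=\chi(hn)$, the bound $w\ge1$ gives

$$
\limsup\sigma hQ[f]\le\tfrac12\int U^2\chi'^2dz-[\sigma_0+2\zeta(1-\sigma_0)]\int U^4\chi^2dz .
$$

The bracket is positive, so the right side is negative for large $R$. This uses only that $U$ is a nonzero Lipschitz function in $L^2$.

Suppose that $u_m\ge\epsilon$ at sites with $h|m|\to\infty$. Recentering at $m$ produces a second negative test function. The cross term of the two functions in $\sigma hQ$ is $O(h^{-1}|m|^{-3})\to0$. Hence $Q$ is negative definite on their span. This span contains a nonzero $f$ with $\sum\rho_nf_n=0$, contradicting Lemma 1.

Thus $u$ is uniformly small, and $W_n\le\Lambda/2$, outside a fixed interval of $z$. The maximum principle for Eq. (13) gives uniform exponential decay there. Therefore $hP\to\int U^2dz\le\Theta(\sigma_0)$.

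#### 3. The lower bound

Fix $0<M_0<\Theta(\sigma_0)$ and apply Lemma 3 with $P=M_0/h$. Choose $\bar a=a_*$ if $\sigma_0>0$, and any $\bar a\in(\zeta M_0^2/4,1)$ if $\sigma_0=0$.

Every soliton of the modified limiting equation with peak density at least $\bar a$ has norm greater than $M_0$. For $\sigma_0=0$ this is explicit. For $\sigma_0>0$, the modification makes $r''$ vanish for $v>\lambda_*$, while $r''<0$ below that value. The middle expression in Eq. (16) then increases from zero for $\lambda>\lambda_*$, so $M$ keeps increasing.

By Eq. (12), the lattice minimizers are uniformly bounded. Hence so are $W$, $\Lambda$, and $h^{-2}\Delta u$. If a sequence of minimizers had $a\ge\bar a$, its local limit about the peak would be a soliton of the kind just described. By Fatou's lemma its norm would be at most $M_0$, a contradiction. Lemma 3 now completes the proof of (b). ∎

At $\Gamma=0$ and $C=\frac12$, the expression $\sqrt C\,\Phi$ reproduces the continual threshold $P=4/3$ of Ref. [2]. Equation (16) also reconciles (b) with diagrams drawn in the $(\mu,\Gamma)$ plane [5,6]. The slope condition $dP/d\mu<0$ holds for the limiting solitons on

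$$
\tfrac12-\zeta\Gamma<\mu<1 .
$$

This interval widens with the DD attraction, while the largest norm reached on it decreases.

### C. The strongly discrete model ($\kappa\to0$)

#### 1. Stable solitons occupy at most three sites

Take stable solitons with $P\ge c$, $\kappa\to0$, and $\sigma\to\sigma_0$. Lemma 2 forces $P<8a$ eventually. Place the peak at $n=0$. Call a site, possibly varying along the sequence, *occupied* if its density stays bounded below.

The stationary equation is

$$
(\Lambda+2\kappa-W_n)u_n=\kappa(u_{n+1}+u_{n-1}). \tag{17}
$$

Thus $W_n<\Lambda+2\kappa$ everywhere, and $W_n=\Lambda+O(\kappa)$ on occupied sites. Since $\max(W_0,W_1)\ge ca$, $\Lambda$ is bounded below. For a fixed real vector $\eta$ with zero sum, supported on occupied sites, Lemma 1 with $f=\eta/\rho$ gives

$$
\sigma\sum w_n\eta_n^2+(1-\sigma)\langle\eta,K\eta\rangle\le O(\kappa). \tag{18}
$$

Suppose there is an occupied site $m\ne0$. Taking $\eta=(1,-1)$ on $(0,m)$ shows that $\sigma_0\le\frac12$ and

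$$
\sigma w(a)\le2(1-\sigma)|m|^{-3}+o(1). \tag{19}
$$

If $\rho_{\pm1}\to0$, then $|m|\ge2$. Using $g(a)\le aw(a)$, we would get

$$
W_0\le(1-\sigma)(\tfrac14+0.41)a+o(1),\qquad W_1\ge(1-\sigma)a .
$$

This contradicts $W_1\le W_0+O(\kappa)$. Hence, after a reflection, sites $0$ and $1$ are both occupied.

If a site $k\notin\{-1,0,1,2\}$ were also occupied, the vector $\eta=(1,1,-2)$ on $(0,1,k)$ would give

$$
\langle\eta,K\eta\rangle\ge2-4(\tfrac18+\tfrac1{27})>0,
$$

contrary to Eq. (18). The same test on $(-1,0,2)$ shows that $-1$ and $2$ cannot both be occupied.

Thus the density tends to zero uniformly outside at most three consecutive sites. For a fixed large $R$, we then have $W_n\le\Lambda/2$ when $|n|\ge R$. By Eq. (17), these distant sites carry norm $O(\kappa^2)$. The solitons therefore converge in $\ell^2$ to a monomer, a dimer, or a trimer.

#### 2. The admissible clusters

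Let $\sigma_0>0$, and write $\Gamma$ for its finite limit. A monomer has norm at most $1$. For a dimer or trimer, Eq. (19) keeps the densities away from $1$, and Eqs. (17) and (18) give:

- (i) $V_n=\lambda$ on the cluster;
- (ii) $V_n\le\lambda$ off the cluster;
- (iii) $\langle\eta,(w+\Gamma K)\eta\rangle\le0$ for zero-sum $\eta$ on the cluster.

*Dimers.* If the densities $x,x'$ differ, (i) says that the mean of $w$ between them equals $\Gamma$. Strict convexity then gives $w(x)+w(x')>2\Gamma$, contrary to (iii). So $x=x'$, and the conditions become

$$
w(x)\le\Gamma\le8g(x)/x. \tag{20}
$$

*Trimers.* The same argument for the two outer sites, with $\Gamma/8$ in place of $\Gamma$, gives the form $(x,y,x)$. For $\eta=(\alpha+\delta,-2\alpha,\alpha-\delta)$,

$$
-\langle\eta,(w+\Gamma K)\eta\rangle=[\tfrac{31}4\Gamma-2w(x)-4w(y)]\alpha^2+[\tfrac14\Gamma-2w(x)]\delta^2. \tag{21}
$$

With $\gamma(y)=\Gamma y-g(y)$, conditions (i) and (iii) become

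$$
\tfrac{15}8\Gamma x-g(x)=\gamma(y),\qquad w(x)\le\tfrac18\Gamma,\qquad D\equiv\tfrac{31}8\Gamma-w(x)-2w(y)\ge0. \tag{22}
$$

Condition (ii) holds strictly. Indeed, with the center at $0$,

$$
\lambda=\tfrac12(V_0+V_1)>\Gamma(x+\tfrac y2+\tfrac x{16})>\Gamma(x+\tfrac y8+\tfrac x{27})=V_2 .
$$

*The case $\sigma_0=0$.* For a dimer or trimer, Eq. (19) bounds $\sigma w(a)$, so $\sigma g(a)\to0$. Thus $K\rho=\Lambda$ on the cluster and $K\rho\le\Lambda$ elsewhere. A dimer violates this at the adjacent site, where $K\rho=9\Lambda/8$. The trimer equations have the unique solution

$$
(\rho_{-1},\rho_0,\rho_1)=\frac P{31}(8,15,8). \tag{23}
$$

It satisfies the limiting forms of (ii) and (iii) strictly, and $\rho_0\le1$ requires $P\le31/15$.

*Continuation.* Conversely, take a cluster with densities below $1$ that satisfies (i), with (ii) and (iii) strict. At $\kappa=0$, $\sigma L_+$ is then positive definite on $u^\perp$. The implicit function theorem, used as in Ref. [10], continues the cluster uniquely at fixed $P$ to nearby $(\kappa,\sigma)$.

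For $\kappa>0$, the continuation is positive on the cluster by continuity. It is positive off the cluster by the maximum principle, since $\Lambda-W_n>0$ there. Both $L_+$ and $L_-$ are positive definite on $u^\perp$. The soliton is thus a nondegenerate local minimum of $E$ at fixed $P$, modulo phase, and is stable and orbitally stable. In particular, this applies to all monomers with density sufficiently close to $1$, for which $g(P)>\Gamma P$.

#### 3. The largest cluster

By Eq. (2), $8g(x)/x-w(x)$ has the sign of $45s^3+13s^2-s-1$, where $s=\sqrt{1-x}$. Since $g(x)/x$ increases, Eq. (20) has no solution for $\Gamma>\Gamma_2$.

For $1<\Gamma\le\Gamma_2$, its largest solution is $x_d=w^{-1}(\Gamma)$. When $\Gamma<\Gamma_2$, values just below $x_d$ satisfy it strictly. The dimer norm $2x_d$ exceeds $1$ exactly when $\Gamma>\Gamma_1$.

Trimers require $\Gamma>8$. From Eq. (22) and $g(x)\le xw(x)$,

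$$
\tfrac74\Gamma x\le\gamma(y). \tag{24}
$$

*For $8<\Gamma\le\Gamma_2$, every trimer has norm less than $2x_d$.* Write $x_d=1-s^2$, so that $0.22<s<0.35$. The concave function $\gamma$ has its maximum at $x_d$, and

$$
\gamma(x_d)=\frac{1-4s^3+3s^4}{4s^3}\le\tfrac78\Gamma x_d .
$$

By Eq. (24), $x<\frac12$, and hence $g(x)\le2g(\frac12)x<\frac{21}{16}x$. Substitution in Eq. (22) yields

$$
2x\le\frac{16(1-4s^3+3s^4)}{15+45s^2-42s^3}<1-\tfrac32s^2 .
$$

The last inequality is equivalent to $s^2(22.5+22s-115.5s^2+63s^3)>1$. The left side exceeds $s^2(27.3-115.5s^2)$, which is concave in $s^2$ and greater than $1$ at both $s=0.22$ and $s=0.35$.

Furthermore, $w(y)<2\Gamma<w(1-s^2/2)$, where the second inequality follows from $1+3s^2<\sqrt2$. Thus $y<1-s^2/2$, and $2x+y<2x_d$.

*For $\Gamma\ge\Gamma_2$, the largest trimer is given by Eq. (6).* By Eq. (24), every trimer has $x<4/7$. On $[0,4/7]$ we have $w<2.1<\Gamma/8$. The equation in (22) therefore defines a unique $x(y)\in(0,4/7)$ for $0<y<y_0$, where $y_0>x_d$ is the positive zero of $\gamma$. Along this curve,

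$$
\frac{d(2x+y)}{dy}=\frac{D}{\frac{15}8\Gamma-w(x)} .
$$

At $y=0$, $D>0$. At $y_0$, $w(y_0)>8g(y_0)/y_0=8\Gamma$, so $D<0$. At any zero of $D$ we have $y>x$ and $dx/dy=-\frac12$, whence

$$
dD/dy=\tfrac12w'(x)-2w'(y)<0 .
$$

The zero is thus unique and simple. It maximizes the norm, and all trimers preceding it satisfy the inequalities in (22) strictly.

At this zero, $g(y)>g(x)$ gives $x<8y/15$, so the maximal norm is below $31/15$. It exceeds $1$, because at $y=x_d>0.9$ one has $\gamma\ge\frac78\Gamma x_d$ and hence $x\ge7x_d/15$.

The maximal trimer norm is continuous for $\Gamma\ge\Gamma_2$, and at $\Gamma_2$ it is strictly less than $2x_d$. This proves the downward jump and completes the proof of (c). ∎

Condition (20) accounts for the inter-site stability window that appears and then disappears with growing $\Gamma$ in Ref. [5]. Its upper edge comes from the second-neighbor coefficient $K_2=\frac18$. This is consistent with the absence of such an edge in the nearest-neighbor model of Ref. [8].

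### D. Dominant dipole-dipole attraction

Fix $C>0$ and let $\Gamma\to\infty$. By Sec. III C, stable solitons with $P\ge\frac32$ approach the trimer (23).

For solitons approaching this trimer, $\lambda-V_n\ge c\Gamma$ for $|n|\ge2$, so these sites carry norm $O(\Gamma^{-2})$. On the three central sites, $V_n=\lambda+O(1)$, and $g(\rho_{\pm1})=O(1)$. Put $\rho_0=1-s^2$ and $S=\rho_1+\rho_{-1}$. The relation $V_0=\frac12(V_1+V_{-1})+O(1)$ reads

$$
\frac1{2s}+\Gamma S=\Gamma\Big(\rho_0+\frac S{16}\Big)+O(1).
$$

Hence

$$
P=\frac{31}{15}\Big(1-s^2-\frac{2s_*^3}s\Big)+O(\Gamma^{-1}),\qquad s_*=\Big(\frac4{31\Gamma}\Big)^{1/3}. \tag{25}
$$

Since $s^2+2s_*^3/s\ge3s_*^2$, this proves the upper bound in Eq. (7).

For the lower bound, divide Eq. (3) by $\Gamma$, and treat $\rho_0$, $\tau=g(\rho_0)/\Gamma$, and $1/\Gamma$ as independent parameters. The unknowns are $\lambda/\Gamma$ and $u_n$ for $n\ne0$. This system is smooth near the parameter values $(1,0,0)$. There it has the solution $u^0$ with densities $(\frac8{15},1,\frac8{15})$ and $\lambda/\Gamma=\frac{16}{15}$.

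Its linearization is invertible. Off the cluster it is diagonal, with entries $\frac{16}{15}-(K\rho)_n\ge c$. On the cluster, the homogeneous equations

$$
\delta\rho_1+\delta\rho_{-1}=\delta(\lambda/\Gamma)=\delta\rho_1/8=\delta\rho_{-1}/8
$$

have only the zero solution.

For $s/s_*\in[\frac12,2]$, the physical parameters differ from $(1,0,0)$ by $O(\Gamma^{-2/3})$. We thus obtain solutions $u=u^0+O(\Gamma^{-2/3})$ of Eq. (3), to which Eq. (25) applies. They are symmetric by uniqueness and positive by the maximum principle.

Up to errors $O(\Gamma^{-2/3})$, the form of $L_+/(2\Gamma)$ on $u^\perp$ splits into a uniformly positive part off the cluster and, by Eq. (21),

$$
\Big[\frac{31}4-\frac{4w(\rho_0)}\Gamma\Big]\alpha^2+\frac{\delta^2}4=\frac{31}4\Big[1-(1+3s^2)\frac{s_*^3}{s^3}\Big]\alpha^2+\frac{\delta^2}4. \tag{26}
$$

Choose $s=s_*(1+\Gamma^{-1/6})$. Then Eq. (26) is at least $c\Gamma^{-1/6}(\alpha^2+\delta^2)$, which dominates the errors. The soliton is a nondegenerate constrained local minimum, and so is stable and orbitally stable. For this choice, $s^2+2s_*^3/s=3s_*^2+O(\Gamma^{-1})$, and Eq. (25) completes the proof of (d). ∎

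Three consequences follow.

1. For fixed $C$ and $1<P<31/15$, and all sufficiently large $\Gamma$, there is exactly one stable soliton up to translation, and it is on-site. Indeed, every stable soliton approaches (23), whose continuation is unique.

2. Taking $s=s_*/2$ makes Eq. (26) indefinite. Unstable on-site solitons therefore persist however strong the attraction becomes. The ones so obtained lie within $O(\Gamma^{-2/3})$ of the collapse density.

3. Strong DD attraction raises $P_c$ above its nondipolar value for every $C\le0.2$, and lowers it for every $C\ge8$.

For the last statement, part (a) gives $P_c(C,0)\ge\frac34\sqrt8>31/15$ when $C\ge8$. When $\Gamma=0$ and $P\ge2$, the test function of Lemma 2 has $|f_n|\ge2/\pi$, and Eq. (2) gives $w\ge(\frac34+\sqrt3)\rho$. Inequality (10) then requires $C\ge8(\frac34+\sqrt3)/\pi^4>0.2$. Hence $P_c(C,0)\le2<31/15$ for $C\le0.2$.

## IV. Conclusion

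The critical norm of the dipolar DNPSE is governed by the ratio $C/(1+\Gamma)$. When this ratio is large, DD attraction compresses the soliton and reduces its maximal norm according to Eq. (4). When it is small, the attraction spreads a stable soliton over two and then three sites, and the critical norm follows Eq. (5). Stability excludes a fourth site in this limit, which fixes the density ratio $8:15:8$ and the limiting norm $31/15$ at every coupling.

In the crossover region $C\sim1+\Gamma$, the critical norm is determined here only up to the constants in part (a). Staggered solitons, DD repulsion with $\Gamma<-0.4$, and the long-time fate of unstable solitons are not covered.
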